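\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{warning}[equation]{Warning}

\newcommand{\dX}{\mathcal{X}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\title[Splittings \& the EHP sequence via contractible pushouts]
{The James and Hilton--Milnor Splittings \& the metastable EHP sequence
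via contractible pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note simplifies the proofs of three theorems of Devalapurkar and Haine:
the splittings
\[
\Sigma\Omega\Sigma X\simeq\Sigma X\vee(X\wedge\Sigma\Omega\Sigma X)
\quad\text{and}\quad
\Omega(X\vee Y)\simeq\Omega X\times\Omega Y\times
\Omega\Sigma(\Omega X\wedge\Omega Y)
\]
in an $\infty$-category with finite limits and universal pushouts, and the
metastable EHP sequence in an $\infty$-topos. After one basechange, both
splittings are read off from the same diagram of five pushout squares, with no
use of group objects. The argument for the first splitting applies unchanged to
each finite stage of the James filtration. The EHP sequence then follows from
descent and the Blakers--Massey Theorem, without homology, infinite wedges, or
James' model for $\Omega\Sigma X$.
\end{abstract}

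\maketitle
\tableofcontents

\section{Introduction}

For a connected pointed space $X$, the space $\Sigma\Omega\Sigma X$ is the wedge
of the spaces $\Sigma X^{\wedge i}$ for $i\geq1$. This is the James Splitting
\cite{James}. Its companion, due to Hilton \cite{Hilton} and Milnor
\cite{Milnor}, writes the loop space of a wedge of suspensions as a product.
Devalapurkar and Haine \cite{DH} showed that the finite statements behind these
results hold in any $\infty$-category that \emph{has universal pushouts}. This
means that finite limits and pushouts exist, and that every basechange of a
pushout square is a pushout square (Mather's Second Cube Lemma \cite{Mather}).
Our first aim is to shorten the proofs of their two splitting theorems.

\begin{theorem}[Fundamental James Splitting; Theorem \ref{james}]\label{intro:james}
If $\dX$ has universal pushouts, then there are equivalences, natural in
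$X\in\dX_*$,
\[
\Sigma\Omega\Sigma X\simeq\Sigma X\vee(X\wedge\Sigma\Omega\Sigma X)
\]
and, for all $n\geq1$,
\[
\Sigma\Omega\Sigma X\simeq
\Big(\bigvee_{1\leq i\leq n}\Sigma X^{\wedge i}\Big)
\vee(X^{\wedge n}\wedge\Sigma\Omega\Sigma X).
\]
\end{theorem}

\begin{theorem}[Fundamental Hilton--Milnor Splitting; Theorem \ref{hm}]\label{intro:hm}
If $\dX$ has universal pushouts, then there is an equivalence, natural in
$X,Y\in\dX_*$,
\[
\Omega(X\vee Y)\simeq\Omega X\times\Omega Y\times
\Omega\Sigma(\Omega X\wedge\Omega Y).
\]
\end{theorem}

The proof of Theorem \ref{intro:james} in \cite{DH} follows lectures of Hopkins,
who credits James and Ganea. Huang has formalized both splittings (see
\cite[\S1]{Cagne}). The proofs in \cite{DH} begin by pulling back a pushout
square along a basepoint, a classical step that we keep. The saving comes
afterwards. In \cite{DH} one proves a lemma on wedges, identifies the join by
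computing the colimit of a $3\times3$ diagram in two ways, checks that the maps
into the join are null, and computes a cofiber from a second diagram. We replace
these steps by the pasting diagram \eqref{grid}, whose only input is that an
identity map has zero cofiber. For Theorem \ref{intro:hm}, the proof in
\cite{DH} also needs group objects, a section built from loop multiplication,
and a splitting lemma for group objects, whose proof is supplied in
\cite{Lavenir}. We need none of these: diagram \eqref{grid} shows that
$\Omega(X\vee Y)$ is the fiber of a null map.

Our second aim is the metastable EHP sequence, where the saving is larger. Write
$\J_n(X)\to\Omega\Sigma X$ for the $n$th stage of the James filtration, and
$h_n\colon\Omega\Sigma X\to\Omega\Sigma X^{\wedge n}$ for the Hopf map defined
by Theorem \ref{intro:james}. Connectedness is indexed as in Warning
\ref{indexing}.

\begin{theorem}[metastable EHP sequence; Theorem \ref{ehp}]\label{intro:ehp}
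If $X$ is a pointed $k$-connected object of an $\infty$-topos, with $k\geq0$,
then for all $n\geq1$ the map $\J_{n-1}(X)\to\fib(h_n)$ is
$((n+1)(k+1)-3)$-connected.
\end{theorem}

The non-computational proof in \cite{DH} uses the infinite James Splitting, a
computation of the cofibers $\J_n(X)/\J_{n-1}(X)$, and an inductive construction
of retractions $\Sigma\J_n(X)\to\Sigma\J_{n-1}(X)$. It also imports from
Brunerie \cite{Brunerie} a connectedness estimate that rests on the equivalence
$\colim_n\J_n(X)\simeq\Omega\Sigma X$. We work instead from one fact: the span
\begin{equation}\label{intro:span}
\J_n(X)\longleftarrow X\times\J_n(X)\longrightarrow\J_{n+1}(X)
\end{equation}
has contractible pushout. This is the only property of $\Omega\Sigma X$ used to
split it, so the whole filtration splits, and it does so compatibly by
naturality. By descent, the same fact gives the connectedness estimate. The only
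results we quote are standard properties of $\infty$-topoi and the
Blakers--Massey Theorem.

Several ingredients have precedents. The splitting of the suspension of a
retract, which underlies \eqref{grid}, is standard, as is the use of a null
connecting map to split a loop space. The contractibility of the pushout of
\eqref{intro:span} is a finite form of the classical mechanism behind James'
theorem; compare Gray's relative James construction \cite{Gray} and
\cite[\S6]{Brunerie}. The closest argument we know is W\"arn's observation that
the steps of his zigzag construction do not change a pushout \cite{Warn}. Lemma
\ref{descent} is a special case of the descent theorem for
$\mathcal L$-cartesian squares of Anel, Biedermann, Finster, and Joyal
\cite{ABFJ}. Our contribution is the shorter route through these ideas.

\subsection{Linear overview}

Section \ref{sec:james} constructs diagram \eqref{grid} and proves Theorem
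\ref{intro:james}. Section \ref{sec:hm} proves Theorem \ref{intro:hm}. A reader
who wants only the two splittings can stop there. Section \ref{sec:conn} lists
the facts about connectedness that we use, and Section \ref{sec:ehp} proves
Theorem \ref{intro:ehp}.

\subsection{Notation \& background}

Throughout, $\dX$ is an $\infty$-category with universal pushouts. We work in
the $\infty$-category $\dX_*$ of pointed objects, whose pushouts and pullbacks
are computed in $\dX$. We use the pasting laws for pushouts and pullbacks freely
\cite[Lemma 4.4.2.1]{HTT}.

\begin{notation}
The zero object of $\dX_*$ is $*$, and a map is \emph{null} if it factors
through $*$. We write $s=(*,\id)\colon Y\to X\times Y$ and
\[
X\rtimes Y=\cofib(s),\qquad X\wedge Y=\cofib(X\vee Y\to X\times Y).
\]
Collapsing $Y$ and then $X$ gives $X\wedge Y\simeq\cofib(X\to X\rtimes Y)$.
The \emph{gap map} of a commutative square is the map from its initial vertex
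to the pullback of the rest.
\end{notation}

\begin{recollection}\label{fibers}
We use three facts about fibers.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Taking fibers over $C$ sends pushout squares in
$(\dX_*)_{/C}$ to pushout squares. This is universality for the map $*\to C$.
\item\label{F2} The fiber of a null map $A\to *\to C$ is $A\times\Omega C$, and
the map on fibers induced by $A\to *$ is $\pr_2$.
\item\label{F3} For $f\colon A\to B$ and $g\colon B\to C$, pasting gives a
pullback square
\[
\begin{tikzcd}[sep=1.6em]
\fib(f)\ar[r]\ar[d]&\fib(gf)\ar[d]\\
{*}\ar[r]&\fib(g).
\end{tikzcd}
\]
\end{enumerate}
\end{recollection}

\section{The James Splitting}\label{sec:james}

\subsection{Statement of the James Splitting}

For $X\in\dX_*$, abbreviate
\[
G=\Omega\Sigma X\qquad\text{and}\qquad L(W)=\Sigma X\vee(X\wedge W).
\]

\begin{theorem}[Fundamental James Splitting]\label{james}
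There is an equivalence $\sigma\colon\Sigma G\to L(\Sigma G)$, natural in $X$.
Its iterates are natural equivalences
\[
\sigma_n\colon\Sigma G\xrightarrow{\ \sim\ }L^n(\Sigma G)\simeq
\Big(\bigvee_{1\leq i\leq n}\Sigma X^{\wedge i}\Big)
\vee(X^{\wedge n}\wedge\Sigma G).
\]
\end{theorem}

\subsection{A diagram of five pushouts}

\begin{prop}\label{five}
There is a diagram of pushout squares, natural in $X,Y\in\dX_*$,
\begin{equation}\label{grid}
\begin{tikzcd}[sep=1.8em]
X\times Y\ar[r]\ar[dd,"\pr_2"']\ar[ddr,phantom,"\mathrm{I}"]
 &X\rtimes Y\ar[r]\ar[d]\ar[dr,phantom,"\mathrm{II}"]
 &X\ar[r]\ar[d]&{*}\ar[d]\\
 &X\wedge Y\ar[r]\ar[d]&{*}\ar[r]\ar[d]&\Sigma X\ar[d]\\
Y\ar[r]&{*}\ar[r]&\Sigma(X\wedge Y)\ar[r]&\Sigma X\vee\Sigma(X\wedge Y)
\end{tikzcd}
\end{equation}
in which the composite $X\times Y\to X$ is $\pr_1$.
\end{prop}

\begin{proof}
If $r\colon P\to A$ is a retraction of $j\colon A\to P$, then by pasting the
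pushout of $A\xleftarrow{r}P\to\cofib(j)$ is $\cofib(rj)\simeq *$. Square I is
this observation for the retraction $\pr_2$ of $s$. Since $\pr_1s$ is null,
$\pr_1$ induces a retraction of $X\to X\rtimes Y$, and square II is the same
observation for that retraction. Now form the three remaining pushouts. They are
the definitions of $\Sigma X$, of $\Sigma(X\wedge Y)$, and of their wedge.
\end{proof}

Both splittings come from reading \eqref{grid}: we use the outer rectangle in
this section, and the three squares on the left in the next. To move suspensions
past smash products we need a standard lemma.

\begin{lemma}\label{smash}
The functor $X\wedge-$ preserves $*$ and pushouts, hence suspensions and wedges.
The smash product is associative up to natural equivalence.
\end{lemma}

\begin{proof}
Clearly $X\wedge *\simeq *$. The object $X\wedge W$ is the total cofiber of the
square with vertices $*,X,W,X\times W$. Each vertex preserves pushouts as a
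functor of $W$, the last by universality. Hence so does $X\wedge W$.

It follows that $X\wedge(Y\wedge Z)$ is the total cofiber of $X\wedge-$ applied
to the square $*,Y,Z,Y\times Z$. We may replace $X\wedge-$ by $X\rtimes-$ here,
because the constant square at $X$ has zero total cofiber. The result is the
total cofiber of the cube of subproducts of $X\times Y\times Z$, which is
symmetric in the three variables.
\end{proof}

\subsection{Proof of the James Splitting}

\begin{definition}
A map $\alpha\colon X\times A\to B$ in $\dX_*$ is a \emph{tree} if the pushout of
\[
A\xleftarrow{\ \pr_2\ }X\times A\xrightarrow{\ \alpha\ }B
\]
is $*$. A \emph{map of trees} $\alpha\to\alpha'$ consists of $u\colon A\to A'$,
$v\colon B\to B'$, and a homotopy $v\alpha\simeq\alpha'(\id\times u)$.
\end{definition}

For pointed sets, this pushout is a graph with vertices $A\sqcup B$ and edges
$X\times A$, which explains the name.

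\begin{prop}\label{treesplit}
A tree $\alpha\colon X\times A\to B$ determines an equivalence
$\Sigma B\simeq L(\Sigma A)$, natural in $X$ and in the tree.
\end{prop}

\begin{proof}
The map $B\to *$ is a pushout of $\pr_2$, so the two maps have the same cofiber.
The outer rectangle of \eqref{grid} and Lemma \ref{smash} then give
\[
\Sigma B\simeq\cofib(\pr_2\colon X\times A\to A)
\simeq\Sigma X\vee\Sigma(X\wedge A)\simeq L(\Sigma A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{james}]
Take fibers over $\Sigma X$ in the pushout square defining $\Sigma X$. Use one
of the two legs $X\to *$ to apply \ref{F2}, and write $a$ for the map induced by
the other leg. By \ref{F1} we get a pushout square
\begin{equation}\label{action}
\begin{tikzcd}[sep=1.8em]
X\times G\ar[r,"a"]\ar[d,"\pr_2"']&G\ar[d]\\
G\ar[r]&{*}.
\end{tikzcd}
\end{equation}
So $a$ is a tree, and Proposition \ref{treesplit} gives $\sigma$. Put
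$\sigma_0=\id$ and $\sigma_n=L(\sigma_{n-1})\circ\sigma$. By Lemma \ref{smash}
and induction on $n$, there is a natural equivalence
\[
L^n(W)\simeq\Big(\bigvee_{1\leq i\leq n}\Sigma X^{\wedge i}\Big)
\vee(X^{\wedge n}\wedge W).\qedhere
\]
\end{proof}

\section{The Hilton--Milnor Splitting}\label{sec:hm}

\begin{theorem}[Fundamental Hilton--Milnor Splitting]\label{hm}
There is an equivalence, natural in $X,Y\in\dX_*$,
\[
\Omega(X\vee Y)\simeq\Omega X\times\Omega Y\times
\Omega\Sigma(\Omega X\wedge\Omega Y).
\]
\end{theorem}

\begin{proof}
Let $F=\fib(X\vee Y\to X\times Y)$. The span $X\leftarrow *\to Y$ over
$X\times Y$ is the product of the span $X\leftarrow *\to *$ over $X$ and the
span $*\leftarrow *\to Y$ over $Y$. Taking fibers, \ref{F1} therefore gives a
pushout square
\[
\begin{tikzcd}[sep=1.8em]
\Omega X\times\Omega Y\ar[r,"\pr_1"]\ar[d,"\pr_2"']&\Omega X\ar[d]\\
\Omega Y\ar[r]&F.
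\end{tikzcd}
\]
The three squares on the left of \eqref{grid}, for the pair
$(\Omega X,\Omega Y)$, compute this same pushout. They show that
$F\simeq\Sigma(\Omega X\wedge\Omega Y)$ and that the composite
$\partial\colon\Omega X\times\Omega Y\to F$ factors naturally through $*$. Now
apply \ref{F3} to $*\to X\vee Y\to X\times Y$, and then \ref{F2}:
\[
\Omega(X\vee Y)\simeq\fib(\partial)\simeq
\Omega X\times\Omega Y\times\Omega F.\qedhere
\]
\end{proof}

\section{Connectedness \& descent}\label{sec:conn}

In this section $\dX$ is an $\infty$-topos.

\subsection{Connectedness and the Blakers--Massey Theorem}

\begin{warning}\label{indexing}
We index as in \cite{ABFJ,DH}. A map of spaces is $\ell$-connected when its
fibers are $\ell$-connected spaces; classically such a map is called
$(\ell+1)$-connected. The $(-1)$-connected maps are the effective epimorphisms.
\end{warning}

\begin{recollection}
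The following hold for $\ell,m\geq-1$; see \cite[\S6.5.1]{HTT} and
\cite[\S\S3.1--3.3]{ABFJ}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The $\ell$-connected and $\ell$-truncated maps form a
factorization system. In particular, $\ell$-connected maps are closed under
composition, cobase change, and colimits of arrows. If $f$ and $gf$ are
$\ell$-connected, so is $g$. If $g$ and $gf$ are $\ell$-truncated, so is $f$.
\item\label{C2} Both classes are stable under basechange. A map is
$\ell$-connected if its basechange along an effective epimorphism is.
\item\label{C3} A pointed object $A$ is $(\ell+1)$-connected if and only if
$*\to A$ is $\ell$-connected.
\item\label{C4} If $A\to B$ is $\ell$-connected and $C\to D$ is $m$-connected,
then their pushout product
$(B\times C)\sqcup^{A\times C}(A\times D)\to B\times D$ is
$(\ell+m+2)$-connected.
\end{enumerate}
Two consequences will be useful.
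\begin{enumerate}[label=(C\arabic*),start=5]
\item\label{C5} By \ref{C1} and \ref{C3}, the cofiber of an $\ell$-connected map
is $(\ell+1)$-connected. So $\Sigma$ raises connectedness by $1$. By \ref{C4},
smashing with a $k$-connected object raises it by $k+1$.
\item\label{C6} By \ref{F3}, \ref{C2}, and \ref{C3}, if a pointed map $g$ is
$(\ell+1)$-connected, then $\fib(f)\to\fib(gf)$ is $\ell$-connected. Taking $f$
to be the basepoint, $\Omega g$ is $\ell$-connected.
\end{enumerate}
\end{recollection}

\begin{theorem}[{Blakers--Massey \cite[Corollary 4.3.1]{ABFJ}}]\label{bm}
The gap map of the pushout square of an $\ell$-connected map and an
$m$-connected map is $(\ell+m)$-connected.
\end{theorem}

For the square defining a suspension this is the Freudenthal Suspension
Theorem: if $Q$ is pointed and $m$-connected, then the unit
$Q\to\Omega\Sigma Q$ is $2m$-connected.

\subsection{Descent for connected maps}

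A map from a span $S=(S_1\leftarrow S_0\to S_2)$ to a span $S'$ consists of two
commutative squares. \emph{Descent} in $\dX$ says that if both squares are
pullbacks, then each $S_j\to S'_j$ is a basechange of the induced map on
pushouts \cite[\S2.2]{ABFJ}. We need an approximate version, and include its
proof.

\begin{lemma}\label{descent}
Let $S\to S'$ be a map of spans that induces an equivalence on pushouts. If both
of its squares have $\ell$-connected gap maps, then each $S_j\to S'_j$ is
$\ell$-connected.
\end{lemma}

\begin{proof}
Factor the map as $S\to T\to S'$, an objectwise $\ell$-connected map followed by
an objectwise $\ell$-truncated one. For $j=1,2$ consider the square
\[
\begin{tikzcd}[sep=1.6em]
S_0\ar[r]\ar[d]&S'_0\times_{S'_j}S_j\ar[d]\\
T_0\ar[r,"\gamma"]&S'_0\times_{S'_j}T_j.
\end{tikzcd}
\]
The three unlabeled maps are $\ell$-connected, so $\gamma$ is too. It is also
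$\ell$-truncated, since its source and target are $\ell$-truncated over $S'_0$.
Hence $\gamma$ is an equivalence. By descent, each $T_j\to S'_j$ is a basechange
of $e\colon\colim T\to\colim S'$. The map $\colim S\to\colim T$ is
$\ell$-connected and its composite with $e$ is an equivalence, so $e$ is
$\ell$-connected. Thus $S_j\to T_j\to S'_j$ is a composite of $\ell$-connected
maps.
\end{proof}

\section{The James filtration \& metastable EHP sequence}\label{sec:ehp}

In \S\S\ref{sec:filtration}--\ref{sec:split} we assume only that $\dX$ has
universal pushouts, and $X\in\dX_*$ is arbitrary.

\subsection{The James filtration}\label{sec:filtration}

Recall the map $a\colon X\times G\to G$ of \eqref{action}. The two legs
$X\to *$ give two nullhomotopies of $X\to\Sigma X$, which differ by the unit
$\eta\colon X\to G$. We order the legs so that $a(x,g)=\eta(x)\cdot g$. Each leg
is a retraction of $*\to X$ over $\Sigma X$, so taking fibers gives a homotopy
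$as\simeq\id_G$.

Given $u\colon A\to G$, regard $X\times A$ as an object over $G$ by means of
$a(\id\times u)$. This makes $X\times-$ an endofunctor of $(\dX_*)_{/G}$, and the
homotopy $as\simeq\id_G$ makes $s\colon A\to X\times A$ a natural map over $G$.
Performing the recursion of \cite[\S3]{Brunerie} in this slice produces the
James filtration together with its map to $G$, as in \cite[\S5.1]{DH}.

\begin{construction}[James filtration]\label{filtration}
We define objects $u_n\colon\J_n\to G$ and maps
$\alpha_n\colon X\times\J_n\to\J_{n+1}$ in $(\dX_*)_{/G}$, and always put
$i_n=\alpha_ns\colon\J_n\to\J_{n+1}$. Start with $\J_0=*$,
$\J_1=X\times\J_0$, and $\alpha_0=\id$. For $n\geq1$, form the pushouts
\begin{equation}\label{Jdef}
\begin{tikzcd}[sep=2em]
\J_{n-1}\ar[r,"s"]\ar[d,"i_{n-1}"']&X\times\J_{n-1}\ar[d]\\
\J_n\ar[r]&P_n
\end{tikzcd}
\qquad
\begin{tikzcd}[row sep=2em,column sep=3.6em]
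P_n\ar[r,"{(\alpha_{n-1},\,\id)}"]\ar[d,"{(\id\times i_{n-1},\,s)}"']
 &\J_n\ar[d]\\
X\times\J_n\ar[r,"\alpha_n"']&\J_{n+1}.
\end{tikzcd}
\end{equation}
In the second square, the left map is the pushout product of $*\to X$ and
$i_{n-1}$. Restricting along $\J_n\to P_n$ shows that the right map is $i_n$.
We write $\J_n(X)$ for $\J_n$ when we wish to display $X$.
\end{construction}

\begin{lemma}\label{Jtree}
Each $\alpha_n$ is a tree, and $(u_n,u_{n+1})$ is a map of trees
$\alpha_n\to a$.
\end{lemma}

\begin{proof}
The second claim says only that $\alpha_n$ is a map over $G$. We prove the first
by induction. It holds for $n=0$ because $\alpha_0$ is an equivalence and
$\J_0=*$. For $n\geq1$, let $E$ be the pushout of $\pr_2$ and $\alpha_n$, and
consider the diagram in $\dX_*$
\[
\begin{tikzcd}[sep=1.8em]
X\times\J_{n-1}\ar[r]\ar[dd,"\pr_2"']&P_n\ar[r]\ar[d]&\J_n\ar[d]\\
 &X\times\J_n\ar[r,"\alpha_n"]\ar[d,"\pr_2"']&\J_{n+1}\ar[d]\\
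\J_{n-1}\ar[r,"i_{n-1}"']&\J_n\ar[r]&E.
\end{tikzcd}
\]
The two squares on the right are pushouts by definition. Pasting the left
rectangle with the first square of \eqref{Jdef} gives the pushout of $i_{n-1}$
along $\pr_2s=\id$, so the left rectangle is a pushout as well. Hence the outer
square is a pushout. Its top map is $\alpha_{n-1}$, so $E\simeq *$ by induction.
\end{proof}

\subsection{Splitting the James filtration}\label{sec:split}

\begin{corollary}\label{Jsplit}
For $0\leq m\leq n$ there is an equivalence
$\Sigma\J_m\simeq\bigvee_{1\leq i\leq m}\Sigma X^{\wedge i}$ under which
$\sigma_n\circ\Sigma u_m$ is the inclusion of the first $m$ summands of
$L^n(\Sigma G)$.
\end{corollary}

\begin{proof}
The case $m=0$ is trivial. For $m\geq1$, apply Proposition \ref{treesplit} to
the map of trees $\alpha_{m-1}\to a$. This gives an equivalence
$\Sigma\J_m\simeq L(\Sigma\J_{m-1})$ that identifies $\sigma\circ\Sigma u_m$
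with $L(\Sigma u_{m-1})$. It therefore identifies $\sigma_n\circ\Sigma u_m$ with
$L(\sigma_{n-1}\circ\Sigma u_{m-1})$. Since $L$ carries the inclusion of the
first $m-1$ summands to the inclusion of the first $m$, induction finishes the
proof.
\end{proof}

\begin{construction}[Hopf maps]
For $n\geq1$, let $h_n\colon G\to\Omega\Sigma X^{\wedge n}$ be adjoint to
\[
\Sigma G\xrightarrow{\ \sigma_n\ }L^n(\Sigma G)
\longrightarrow\Sigma X^{\wedge n},
\]
where the second map collapses all other summands. By Corollary \ref{Jsplit},
the composite $h_nu_{n-1}$ is null.
\end{construction}

\begin{remark}
In \cite{DH}, the map $h_n$ is defined for connected $X$ from the infinite
splitting assembled from the $\sigma_N$. That recipe gives the same map, because
$\sigma_N=L^n(\sigma_{N-n})\circ\sigma_n$ only subdivides the last summand of
$\sigma_n$. Also, the equivalence
$\cofib(\pr_2\colon X\times A\to A)\simeq L(\Sigma A)$ enters this section only
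through its naturality in $A$. So our proof applies verbatim if $\sigma$ is
built from the natural equivalence of this form chosen in \cite{DH}.
\end{remark}

\subsection{Proof of the metastable EHP sequence}

\begin{theorem}[metastable EHP sequence]\label{ehp}
Let $\dX$ be an $\infty$-topos and let $X\in\dX_*$ be $k$-connected, with
$k\geq0$. For $n\geq1$, the map $\J_{n-1}\to\fib(h_n)$ induced by any
nullhomotopy of $h_nu_{n-1}$ is $((n+1)(k+1)-3)$-connected.
\end{theorem}

Keep these hypotheses and put $c=k+1$. The following estimates are due to
Brunerie \cite{Brunerie}. For $i_n$ we repeat his argument. For $u_n$ we use
Lemma \ref{Jtree} in place of the colimit of the filtration.

\begin{lemma}\label{Jconn}
For $n\geq0$, the maps $i_n$ and $u_n$ are $((n+1)c-2)$-connected. The objects
$\J_n$ and $G$ are $k$-connected.
\end{lemma}

\begin{proof}
Put $\ell=(n+1)c-2$. The map $i_0\colon *\to X$ is $(c-2)$-connected, and $i_n$
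is a cobase change of the pushout product of $i_0$ and $i_{n-1}$. By \ref{C4}
and induction, $i_n$ is $\ell$-connected.

By Lemma \ref{Jtree} we have a map of spans, both with pushout $*$:
\[
\begin{tikzcd}[sep=2em]
\J_n\ar[d,"u_n"']&X\times\J_n\ar[l,"\pr_2"']\ar[r,"\alpha_n"]\ar[d]
 &\J_{n+1}\ar[d,"u_{n+1}"]\\
G&X\times G\ar[l,"\pr_2"]\ar[r,"a"']&G.
\end{tikzcd}
\]
The left square is a pullback. The gap map
$X\times\J_n\to(X\times G)\times_G\J_{n+1}$ of the right square is a map over
$X$. Since $as\simeq\id_G$, its basechange along $*\to X$ is $\alpha_ns=i_n$.
The map $*\to X$ is an effective epimorphism because $k\geq0$, so the gap map is
$\ell$-connected by \ref{C2}. Lemma \ref{descent} now shows that $u_n$ is
$\ell$-connected.

Finally, the basepoints $i_{n-1}\cdots i_0$ of $\J_n$ and $u_0$ of $G$ are
$(k-1)$-connected, so \ref{C3} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ehp}]
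Put $r=(n+1)c-3$ and $Z=\Sigma X^{\wedge n}$, and let $q\colon G\to Q$ be the
cofiber of $u_{n-1}$. The nullhomotopy gives a map $\psi\colon Q\to\Omega Z$
with $\psi q\simeq h_n$, and the map in the theorem is the composite
\[
\J_{n-1}\longrightarrow\fib(q)\longrightarrow\fib(\psi q).
\]
By Lemma \ref{Jconn}, the object $\J_{n-1}$ is $k$-connected and $u_{n-1}$ is
$(nc-2)$-connected. Since $k+nc-2=r$, Theorem \ref{bm} shows that the first map
is $r$-connected. By \ref{C6}, it remains to show that $\psi$ is
$(r+1)$-connected. Write $\psi$ as
\[
Q\longrightarrow\Omega\Sigma Q\xrightarrow{\ \Omega\phi\ }\Omega Z,
\]
where $\phi\colon\Sigma Q\to Z$ is its adjoint. By \ref{C5}, $Q$ is
$(nc-1)$-connected. So the unit is $(2nc-2)$-connected by Freudenthal, and
$2nc-2\geq r+1$.

Let $R=X^{\wedge n}\wedge\Sigma G$. By Corollary \ref{Jsplit}, the map
$\Sigma q$ restricts to an equivalence from the last two summands $Z\vee R$ of
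$\Sigma G$ to $\Sigma Q$. As $\phi\circ\Sigma q$ is adjoint to $h_n$, this
identifies $\phi$ with the collapse $Z\vee R\to Z$, a cobase change of
$R\to *$. Since $G$ and $X$ are $k$-connected, \ref{C5} shows that $R$ is
$(n+1)c$-connected. Thus $\phi$ is $(r+3)$-connected, and $\Omega\phi$ is
$(r+2)$-connected by \ref{C6}. Hence $\psi$ is $(r+1)$-connected.
\end{proof}

\end{document}
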